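\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\dt}{\partial_t}
\newcommand{\dd}{\partial_\tau}
\newcommand{\gh}{\nabla_h}
\newcommand{\dy}{\mathsf d_y}
\newcommand{\p}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\widetilde a}
\newcommand{\tw}{\widetilde w}
\newcommand{\tu}{\widetilde u}
\newcommand{\tV}{\widetilde V}
\newcommand{\tj}{\widetilde\jmath}

\begin{document}

\title[Uniform convergence of the Scharfetter--Gummel method]
{Convergence of the Scharfetter--Gummel method for the drift--diffusion model,
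uniformly in the Debye length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyse the fully implicit Scharfetter--Gummel method for the time-dependent
drift--diffusion model in up to three dimensions, with mixed boundary conditions
and with a doping profile that may jump and change sign. We prove an error bound
of order $h^\gamma+\tau$ for densities, potential and fluxes, in which neither
the constant nor the admissible step sizes involve the Debye length $\lambda$.
In particular, the mesh need not resolve the junction layers. The exponent
$\gamma$ is positive, and in one dimension it takes the optimal value $1/2$ for
doping of bounded variation. The constant depends on the solution only through
two-sided bounds on the densities and bounds on first time derivatives. We prove
that these are independent of $\lambda$ when a small signal, or an arbitrary
smooth signal over a short time, is applied at an arbitrary operating point.
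\end{abstract}

\maketitle

\section{Introduction}

The motion of charged particles by diffusion and by drift in their own electric
field governs diodes, transistors and solar cells, as well as electrolytes and
biological ion channels. Many of these systems owe their function to a fixed
background charge, the doping, which changes abruptly from one region to the
next. At such a junction the mobile charges form a thin layer, across which the
potential and the densities vary by an amount of order one. The width of the
layer is measured by the scaled Debye length $\lambda$, which is often smaller
than the device by several orders of magnitude \cite{Ma}.

The standard description goes back to van Roosbroeck \cite{vR}. For $N$ species
with densities $u_i$, charges $z_i$ and diffusivities $D_i>0$, it reads
\begin{gather}
\dt u_i-\nabla\cdot D_i(\nabla u_i+z_iu_i\nabla V)=f_i(u),\qquad i=1,\dots,N,
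\label{DD1}\\
-\lambda^2\Delta V=\sum_i z_iu_i+Q. \label{DD2}
\end{gather}
Here $V$ is the electric potential, $Q$ is the doping, $f$ accounts for
recombination and $0<\lambda\le1$. Semiconductors correspond to $N=2$ and
$z=(-1,1)$.

Device simulators discretize \eqref{DD1} with the flux of Scharfetter and Gummel
(SG) \cite{SG}, which performs well when the potential varies strongly between
neighbouring cells. Most of the convergence theory, however, keeps $\lambda$
fixed. This applies to the compactness proofs for finite volume schemes
\cite{BC,CLP,JSX} and to the error estimates for the coupled system in
\cite{CMZ,JK}; see also \cite{MW} for the stationary SG box method. Uniformity
with respect to the layer width was studied in \cite{Gar} for a one-dimensional
stationary continuity equation with a given potential. Time discretizations
designed for small $\lambda$ have recently been proposed and tested in
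\cite{As,AR}.

The closest result is due to Bessemoulin-Chatard, Chainais-Hillairet and Vignal
\cite{BCV}. Adapting the entropy estimates of \cite{GLMS,JP}, they obtained a
priori bounds for the fully implicit SG scheme that are independent of $\lambda$,
for two species with equal diffusivities, $f=0$ and $Q=0$. They also observed in
computations that the error is independent of $\lambda$ for piecewise constant
doping. To our knowledge this observation has remained without proof. We give
one, for solutions that satisfy Assumption~\ref{ass:M} below. Our analysis
departs from \cite{BCV} in three respects.

The first is the presence of layers. If $Q$ jumps, the $H^1$ norms of $u_i$ and
$V$ are unbounded as $\lambda\to0$. We therefore work with the total fluxes and
with the electrochemical potentials $a_i=\log u_i+z_iV$, and we measure $u_i$ and
$V$ only in fractional norms that allow for jumps.

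The second is stability, which an error estimate requires in addition to a priori
bounds. The relative free energy of two solutions dissipates the $H^1$ norm of the
difference of the $a_i$, but the nonlinear terms involve the difference of the
densities. We show that the latter is dominated pointwise by a function whose
$L^2$ norm is controlled by the energy and whose $H^1$ norm is controlled by the
dissipation, for every ratio $\lambda/h$ (Lemma~\ref{lem:envelope}).

The third concerns the bounds on the discrete densities. The maximum principle
used in \cite{BCV} relies on $Q=0$, and the order of convergence is too low for
an inverse inequality. We obtain the bounds from a continuation argument on the
discrete time derivative.

Altogether, Theorem~\ref{thm:main} bounds the error by a constant times
$h^\gamma+\tau$, with no condition relating $h$ or $\tau$ to $\lambda$ and no
alignment of the mesh with the junctions. The constant depends on the solution
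only through the number $M$ in Assumption~\ref{ass:M}. Theorem~\ref{thm:signal}
shows that $M$ is independent of $\lambda$ for small or short signals applied to
any steady state, so that in these cases the hypotheses concern the data alone.
For large signals over long times, Assumption~\ref{ass:M} remains a regularity
hypothesis.

Section~\ref{sec:mixed} puts the system in mixed form. Section~\ref{sec:SG}
describes the scheme and states the two theorems. The first is proved in
Section~\ref{sec:proof}, with some auxiliary bounds left to the Appendix.
Section~\ref{sec:examples} contains the proof of the second and an example on the
optimality of the rate, and Section~\ref{sec:concl} concludes.

\section{Mixed form of the drift--diffusion equations}\label{sec:mixed}

Let $\Omega\subset\R^d$, $d\le3$, be a bounded polytopal domain with Lipschitz
boundary. The contacts form a nonempty closed set $\Gamma_D\subset\partial\Omega$,
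and $\Gamma_N=\partial\Omega\setminus\Gamma_D$. For $d\ge2$ we require
$\Omega\cup\Gamma_N$ to be regular in the sense of Gr\"oger \cite{Gr}. For $d=2$
this means that $\Gamma_D$ is a finite union of nondegenerate arcs. For $d=3$ it
means that $\Gamma_D$ is the closure of its interior and is bounded by Lipschitz
curves \cite{HMRS}. We impose
\[
u_i=e^{w_i^D},\quad V=U(t)\quad\text{on }\Gamma_D,
\]
together with zero normal fluxes and zero normal field on $\Gamma_N$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of
$L^2(\Omega)$, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The space $H^1_D$
is the closure in $H^1(\Omega)$ of the smooth functions that vanish near
$\Gamma_D$. For $0<s\le1/2$, and $g$ \emph{extended by zero outside $\Omega$}, we
set
\[
\dy g=g(\cdot+y)-g,\qquad
\|g\|_{(s)}=\sup_{y\ne0}|y|^{-s}\|\dy g\|_{L^2(\R^d)}.
\]
We assume that $z_1<0<z_2$, that $f$ is locally Lipschitz on $(0,\infty)^N$, and
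that, for some $s_0\in(0,1/2]$,
\begin{equation}\label{data}
\|Q\|_\infty+\|Q\|_{(s_0)}<\infty,\qquad w^D_i\in W^{2,\infty}(\Omega),\qquad
U\in W^{2,\infty}(0,T;W^{2,\infty}(\Omega)).
\end{equation}
Every bounded $Q$ of bounded variation is allowed, with $s_0=1/2$. We do not
require charge neutrality at the contacts, so boundary layers may occur too.

We drop the species index when all species are meant, and we sum over it in norms
and scalar products. The new unknowns are
\[
w=\log u,\qquad a=w+zV,
\]
and the total fluxes $j_i$. By a \emph{solution} we mean functions
$a_i,V\in H^1(0,T;H^1(\Omega))$ such that $w$ is bounded, $V-U$ and $w_i-w_i^D$
take values in $H^1_D$, and, for almost every $t$ and all $v\in H^1_D$,
\begin{gather}
(\dt u_i,v)-(j_i,\nabla v)=(f_i(u),v),\label{mix1}\\
j_i=-D_iu_i\nabla a_i,\label{mix2}\\
\lambda^2(\nabla V,\nabla v)=(z\cdot u+Q,v).\label{mix3}
\end{gather}
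In this form the drift only appears through the algebraic relation \eqref{mix2}.
A splitting of this kind is used in \cite{BBPP} for the Keller--Segel model.

A \emph{steady state} is a solution that does not depend on time. We say that a
solution \emph{starts from equilibrium} if $a(0)$ is constant in $\Omega$ and
$f(e^{a(0)-zv})=0$ for all $v\in\R$.

\section{Scharfetter--Gummel discretization}\label{sec:SG}

\subsection{Notation}
We consider a family of quasi-uniform admissible meshes \cite{EGH}, with $h\le1$
tending to zero. Each mesh consists of convex polytopes $K$ with centres $x_K$,
and $\Gamma_D$ is a union of faces. For a fixed $\xi>0$, all cells $K$ and faces
$\sigma$ satisfy
\[
\operatorname{diam}K\le h,\qquad B_K:=B(x_K,\xi h)\subset K,\qquad
|\sigma|\ge\xi h^{d-1}.
\]
Let $\E$ be the set of interior and Dirichlet faces. Each interior face
$\sigma=K|L$ carries a unit normal $\nu_\sigma$, and $x_L-x_K=d_\sigma\nu_\sigma$
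with $d_\sigma>0$. A Dirichlet face of $K$ is treated in the same way, with $L$
standing for the face itself and $x_L\in\sigma$.

The space $X_h$ consists of the vectors with one value per cell and one per
Dirichlet face, and $X_h^0$ is the subspace with zero Dirichlet values. In
integrals, $v\in X_h$ is a piecewise constant function, while $\|v\|_\infty$ is
the largest modulus of all its values. We set
\begin{gather*}
(\gh v)_\sigma=\frac{v_L-v_K}{d_\sigma},\qquad \{v\}_\sigma=\frac{v_K+v_L}2,\qquad
(F,G)_\E=\sum_{\sigma\in\E}|\sigma|d_\sigma F_\sigma G_\sigma,\\
\|F\|_\E^2=(F,F)_\E,\qquad |v|_1=\|\gh v\|_\E,\qquad
\|v\|_\lambda^2=\|v\|^2+\lambda^2|v|_1^2 .
\end{gather*}
The norms dual to $|\cdot|_1$ and $\|\cdot\|_\lambda$ on $X^0_h$ are denoted by
$\|\cdot\|_{1,*}$ and $\|\cdot\|_{\lambda,*}$.

For $v\in H^1(\Omega)$ with a Lipschitz trace on $\Gamma_D$, the interpolant
$I_hv\in X_h$ equals the mean of $v$ over $B_K$ on the cell $K$, and $v(x_L)$ on
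a Dirichlet face. Its cell values make sense for all $v\in L^2(\Omega)$. For a
vector field $G$, $(\Pi_hG)_\sigma$ is the mean of $G\cdot\nu_\sigma$ over $B_K$.

The time grid $0=t_0<\dots<t_{n_T}=T$ is arbitrary. We put
$\tau_k=t_k-t_{k-1}$, $\tau=\max_k\tau_k$ and $\dd v^k=(v^k-v^{k-1})/\tau_k$.

The symbols $\lesssim$ and $\simeq$, and the letters $c$ and $C$, refer to
positive constants that never depend on $\lambda$, on $h$ or on the time grid.
They may depend on the number $M$ below and on the \emph{data}. By this we mean
$\Omega,\Gamma_D,\xi,z,D_i,f,s_0$, and upper bounds for $T$ and for the norms in
\eqref{data}.

\subsection{The SG scheme}
Let $\B(x)=x/(e^x-1)$ and $U^k=I_hU(t_k)$.

\begin{problem}[The fully implicit SG scheme]\label{pb:SG}
Set $a_h^0=I_ha(0)$. Find $a_h^k\in X_h^N$ for $k\ge1$, and $V_h^k\in X_h$ for
$k\ge0$, with the following properties. With $w_h^k=a_h^k-zV_h^k$ and
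$u_h^k=e^{w_h^k}$, the differences $V_h^k-U^k$ and $w_{h,i}^k-I_hw_i^D$ belong to
$X_h^0$, and for all $\p\in X_h^0$
\begin{alignat}{2}
(\dd u^k_{h,i},\p)-(j^k_{h,i},\gh\p)_\E&=(f_i(u_h^k),\p),&\qquad&k\ge1,
\label{SG1}\\
\lambda^2(\gh V_h^k,\gh\p)_\E&=(z\cdot u_h^k+Q,\p),&&k\ge0.\label{SG2}
\end{alignat}
Omitting the indices $h$ and $k$, the flux is
\begin{equation}\label{SGflux}
j_{i,\sigma}=\frac{D_i}{d_\sigma}
\Big(\B\big(z_i(V_L-V_K)\big)u_{i,K}-\B\big(z_i(V_K-V_L)\big)u_{i,L}\Big).
\end{equation}
\end{problem}

The only hypothesis on the exact solution is the following one.

\begin{assumption}\label{ass:M}
There is a number $M$ such that
\[
\|w\|_{L^\infty(0,T;L^\infty)}+\|\dt w\|_{L^\infty(0,T;L^2)}
+\lambda\|\nabla\dt V\|_{L^\infty(0,T;L^2)}+\|\dt a\|_{L^2(0,T;H^1)}\le M .
\]
\end{assumption}

A bound on $M$ that is uniform in $\lambda$ excludes vacuum, blow-up and fast
transients. It does not exclude layers in space. It implies the following
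regularity, which we prove in Section~\ref{sec:reg}.

\begin{lemma}[Regularity of the solution]\label{lem:reg}
Under Assumption~\ref{ass:M} there are $\alpha\in(0,1/2]$, $s\in(0,s_0]$ and
$q\in(2,\infty]$, depending only on $M$ and the data, with the following
properties. For all $t$ and all balls $B$ of radius $r\le1$,
\begin{gather}
\|a(t)\|_\infty+r^{2-d-2\alpha}\int_{B\cap\Omega}|\nabla a(t)|^2\lesssim1,
\label{R1}\\
\|w(t)\|_{(s)}+\lambda\|\nabla V(t)\|_{(s)}+\|\nabla a(t)\|_{(s)}
+\|\nabla a(t)\|_q\lesssim1.\label{R2}
\end{gather}
The function
$\Xi=1+\|\dt a\|_{H^1}+\|\dt w\|_{(s)}+\lambda\|\nabla\dt V\|_{(s)}+\|\dt w\|_q$
satisfies
\begin{equation}\label{R3}
\|\Xi\|_{L^2(0,T)}\lesssim1.
\end{equation}
For all $t$ and almost all $t'$,
\begin{equation}\label{R4}
\big\|\,|\dt w(t')|\,|\nabla a(t)|\,\big\|\lesssim1+\|\dt a(t')\|_{H^1}.
\end{equation}
If $d=1$ and $s_0=1/2$, one can take $s=1/2$ and $q=\infty$.
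\end{lemma}

\begin{theorem}[Uniform convergence of the SG scheme]\label{thm:main}
Let Assumption~\ref{ass:M} hold, let $s,q$ be as in Lemma~\ref{lem:reg}, and set
\[
\gamma=s(1-2/q).
\]
Assume that the solution starts from equilibrium, or else that the first time
step satisfies $\tau_1\ge h^\gamma$. There are $h_*,\tau_*,M_1>0$, depending only
on $M$ and the data, such that the following holds for all $\lambda\in(0,1]$,
$h\le h_*$ and $\tau\le\tau_*$. Problem~\ref{pb:SG} has a solution with
$\max_k\|w_h^k\|_\infty\le M_1$, and every such solution satisfies
\begin{gather}
\max_k\Big(\|u(t_k)-u_h^k\|+\lambda\|\Pi_h\nabla V(t_k)-\gh V_h^k\|_\E\Big)
\lesssim h^\gamma+\tau,\label{main1}\\
\Big(\sum_k\tau_k\big(\|V(t_k)-V_h^k\|^2+\|\Pi_hj(t_k)-j_h^k\|_\E^2\big)\Big)^{1/2}
\lesssim h^\gamma+\tau.\label{main2}
\end{gather}
\end{theorem}

\begin{theorem}[Signals applied at an operating point]\label{thm:signal}
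For every $M_0$ there are $\delta_*>0$ and $M$, depending only on $M_0$ and the
data, such that the following holds for all $\lambda\in(0,1]$. Let $(a^*,V^*)$ be
a steady state for the boundary potential $U(0)$, with
$\|a^*-zV^*\|_\infty\le M_0$, and let
\begin{equation}\label{small}
\|\nabla\dt U\|_{L^2(0,T;L^\infty)}\le\delta_*.
\end{equation}
Then \eqref{mix1}--\eqref{mix3} has a solution on $[0,T]$ that starts from
$(a^*,V^*)$ and satisfies Assumption~\ref{ass:M}. In particular,
Theorem~\ref{thm:main} applies to it, with constants determined by $M_0$ and the
data.
\end{theorem}

Condition \eqref{small} holds for small variations of the voltage on any given
time interval, and for any $U$ on a time interval whose length does not depend on
$\lambda$. The doping, the bias $U(0)$ and the currents may all be large. For
semiconductors, $M_0$ is itself bounded in terms of the data
(Section~\ref{sec:ex1}).

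\begin{remark}
The condition $\tau_1\ge h^\gamma$ concerns one step only and does not affect the
order. The proof of Theorem~\ref{thm:main} works with any $s\le s_0$ and $q>2$
for which \eqref{R2} and \eqref{R3} are known. The constants then also depend on
those two bounds. Table~\ref{tab} lists the resulting orders.
\end{remark}

\begin{table}[ht]
\begin{tabular}{lc}
\toprule
Setting & $\gamma$\\
\midrule
$d\le3$, any doping satisfying \eqref{data} & positive\\
$d=1$, doping of bounded variation & $1/2$\\
$d=2,3$, if \eqref{R2}--\eqref{R3} hold with $s=s_0=1/2$, $q=\infty$ & $1/2$\\
\bottomrule
\end{tabular}
\medskip
\caption{Order in space, uniformly in $\lambda$. The value $1/2$ cannot be
improved (Section~\ref{sec:ex2}).}\label{tab}
\end{table}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection*{Scheme of the proof}
The argument has four steps.
\begin{enumerate}
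\item We insert the interpolants of $a$ and $V$ into the scheme, and we bound the
residuals by $h^\gamma+\tau$.
\item We truncate the nonlinearities, and we use the Poisson equation to bound the
error on $w$ pointwise in terms of the error on $a$.
\item A relative energy estimate gives the error bound for the truncated scheme.
\item By induction on the time level, we bound the discrete time derivative and
show that the error on $a$ is small in $L^\infty$. The truncation is then inactive.
\end{enumerate}

\subsection{Preliminary bounds}
The next two lemmas are proved in the Appendix. We write $\Omega_\delta$ for the
set of points of $\Omega$ within distance $\delta$ of $\partial\Omega$.

\begin{lemma}\label{lem:frac}
Let $0<s\le1/2$ and $\delta>0$. Then
\begin{equation}\label{N1}
\|g\|+\delta^{-s}\|g\|_{L^2(\Omega_\delta)}\lesssim\|g\|_{(s)},\qquad
\|g\|_{(s)}\lesssim\|g\|^{1-s}\|g\|_{H^1}^s,
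\end{equation}
and there is $S_\delta g\in C_c^\infty(\Omega)$ with
\begin{equation}\label{N2}
\|g-S_\delta g\|+\delta\|\nabla S_\delta g\|\lesssim\delta^s\|g\|_{(s)},\qquad
\|S_\delta g\|_{(s)}\lesssim\|g\|_{(s)}.
\end{equation}
\end{lemma}

In particular $\|g\|_{(s')}\lesssim\|g\|_{(s)}$ for $s'\le s$, and
$\|G(g)\|_{(s)}\lesssim1+\|g\|_{(s)}$ for Lipschitz $G$. For $2<q\le\infty$,
H\"older's inequality gives
\begin{equation}\label{N3}
\|gv\|\le\|g\|_\infty^{2/q}\|g\|^{1-2/q}\|v\|_q.
\end{equation}
Applying it to $\dy g$, we see that $\|g\|_\infty+\|g\|_{(s)}\lesssim1$ implies
\begin{equation}\label{N4}
\|gv\|_{(s(1-2/q))}\lesssim\|v\|_{(s)}+\|v\|_q.
\end{equation}

The second lemma is a subcritical case of the trace inequality of Adams \cite{Ad}.

\begin{lemma}\label{lem:trace}
Let $\mu\ge0$ satisfy $\int_{B\cap\Omega}\mu\lesssim r^{d-2+2\alpha}$ for all balls
of radius $r\le1$, where $0<\alpha\le1/2$. There is $p=p(d,\alpha)\in(2,4]$ such
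that
\[
\Big(\int_\Omega|v|^p\mu\Big)^{1/p}\lesssim\|v\|^{\alpha/2}\|v\|_{H^1}^{1-\alpha/2}
\qquad\text{for all }v\in H^1(\Omega).
\]
\end{lemma}

We also need the discrete counterpart of \eqref{mix2}; compare \cite{BCV}. Fix a
species and a face. Let $y=a_L-a_K$ and $x=z_i(V_L-V_K)=y-(w_L-w_K)$. Since
$\B(-x)=e^x\B(x)$ and $1/\B(x)=\int_0^1e^{\theta x}d\theta$, formula
\eqref{SGflux} becomes
\begin{equation}\label{mob}
j_\sigma=-D_i\,m(w_K,w_L,y)\,(\gh a)_\sigma,\qquad
\frac1m=\frac{\int_0^1e^{\theta y}e^{-(1-\theta)w_K-\theta w_L}d\theta}
{\int_0^1e^{\theta y}d\theta}.
\end{equation}
Thus $m$ lies between $e^{w_K}$ and $e^{w_L}$, and $\log m$ is $1$-Lipschitz in
$w_K$ and in $w_L$. Moreover $my=\B(-x)e^{w_L}-\B(x)e^{w_K}$, so that
\begin{equation}\label{mono}
\partial_y(my)=-\B'(-x)e^{w_L}-\B'(x)e^{w_K}.
\end{equation}
This too lies between $e^{w_K}$ and $e^{w_L}$, because $\B'<0$ and
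$\B'(x)+\B'(-x)=-1$.

\subsection{Approximation bounds}
As in \cite{EGH24}, we separate an interpolation error for the potentials from a
conformity error for the fluxes. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:approx}
There is a linear map $R_h:X_h^0\to H^1_D$ that preserves the cell means and
satisfies
\begin{equation}\label{A1}
\|R_h\p\|\lesssim\|\p\|,\qquad \|R_h\p-\p\|+h\|R_h\p\|_{H^1}\lesssim h|\p|_1.
\end{equation}
Let $v-v^D\in H^1_D$ with $v^D$ Lipschitz, let $G$ be a vector field, and let
$\p\in X_h^0$. Then, with $K\cup L$ read as $K$ on Dirichlet faces,
\begin{gather}
|(\gh I_hv)_\sigma|^2\lesssim h^{-d}\int_{K\cup L}|\nabla v|^2+\|\nabla v^D\|_\infty^2,
\label{A2}\\
\|g-I_hg\|^2+\sum_{\sigma\ \mathrm{interior}}h^d|(I_hg)_L-(I_hg)_K|^2
\lesssim h^{2s}\|g\|_{(s)}^2,\label{A3}\\
\|\gh I_hv-\Pi_h\nabla v\|_\E\lesssim h^s\big(\|\nabla v\|_{(s)}+\|\nabla v^D\|_\infty\big),
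\label{A4}\\
|(G,\nabla R_h\p)-(\Pi_hG,\gh\p)_\E|\lesssim h^s\|G\|_{(s)}|\p|_1.\label{A5}
\end{gather}
Finally, $\|\Pi_hG\|_\E\lesssim\|G\|$, and for $G\in C_c^\infty(\Omega)^d$ and
$v_h\in X_h$,
\begin{equation}\label{A6}
|(\Pi_hG,\gh v_h)_\E+(\nabla\cdot G,v_h)|\lesssim h\|\nabla G\|\,|v_h|_1.
\end{equation}
\end{lemma}

Let $\mu$ be piecewise constant and as in Lemma~\ref{lem:trace}. By Jensen's
inequality, $\int|\p|^p\mu\le\int|R_h\p|^p\mu$ and $\|\p\|_6\le\|R_h\p\|_6$.
Hence, for $\p\in X_h^0$ and every $\eps>0$,
\begin{equation}\label{sob}
\|\p\|_6+\Big(\int_\Omega|\p|^p\mu\Big)^{1/p}\lesssim|\p|_1,\qquad
\|\p\|_4^2+\int_\Omega\p^2\mu\le\eps|\p|_1^2+C_\eps\|\p\|^2.
\end{equation}

\subsection{The comparison sequence}
The stability argument is used again in Section~\ref{sec:ex1}, so we set it up in
some generality. Until the end of Section~\ref{sec:cont}, the boundary potential
in the scheme may be any sequence $U^k\in X_h$ with
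\begin{equation}\label{C0}
\max_k\|U^k\|_\infty+\max_k|\dd U^k|_1+\sum_{k\ge2}|\dd U^k-\dd U^{k-1}|_1\le\Lambda.
\end{equation}
A \emph{comparison sequence} is a sequence $(\ta^k,\tV^k)\in X_h^N\times X_h$ with
the Dirichlet values prescribed by the scheme, with $\ta^0=a_h^0$, and with the
properties \eqref{C1}--\eqref{C3} below. We set $\tw=\ta-z\tV$ and $\tu=e^{\tw}$,
we let $\tj$ be the corresponding flux \eqref{SGflux}, and we define the weight
\[
\mu^k_K=1+\sum_{\sigma\in\E,\ \sigma\subset\partial K}|(\gh\ta^k)_\sigma|^2 .
\]
We require, for all $k$ and all balls $B$ of radius $r\le1$,
\begin{gather}
\|\ta^k\|_\infty+\|\tw^k\|_\infty\le\Lambda,\qquad
\|\dd\tw^k\|+\lambda|\dd\tV^k|_1\le\Lambda,\label{C1}\\
\sum_k\tau_k\big(|\dd\ta^k|_1^2+\|\dd\tw^k\|_q^2\big)\le\Lambda,\label{C2}\\
\|\mu^k\|_{q/2}\le\Lambda,\qquad\int_{B\cap\Omega}\mu^k\le\Lambda r^{d-2+2\alpha}.
\label{C3}
\end{gather}
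The residuals of the sequence are
\begin{align*}
r_i^k(\p)&=(\dd\tu_i^k,\p)-(\tj_i^k,\gh\p)_\E-(f_i(\tu^k),\p),\\
\rho^k(\p)&=\lambda^2(\gh\tV^k,\gh\p)_\E-(z\cdot\tu^k+Q,\p).
\end{align*}
We measure them by $\eta=\eta_{n_T}$, where
\[
\eta_n^2=\max_{0\le k\le n}\|\rho^k\|_{\lambda,*}^{2(1-2/q)}
+\sum_{k=1}^n\tau_k\big(\|r^k\|_{1,*}^2+\|\dd\rho^k\|_{\lambda,*}^2\big).
\]

\begin{lemma}[Consistency]\label{lem:cons}
Under Assumption~\ref{ass:M}, the interpolants $\ta^k=I_ha(t_k)$,
$\tV^k=I_hV(t_k)$ and $U^k=I_hU(t_k)$ satisfy \eqref{C0}--\eqref{C3} with
$\Lambda\lesssim1$. Moreover $\eta_0\lesssim h^\gamma$,
$\eta_n\lesssim h^\gamma+\max_{k\le n}\tau_k$, and
\begin{equation}\label{interp}
\|u(t_k)-\tu^k\|+\|V(t_k)-\tV^k\|+\lambda\|\Pi_h\nabla V(t_k)-\gh\tV^k\|_\E
+\|\Pi_hj(t_k)-\tj^k\|_\E\lesssim h^\gamma.
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{C0}--\eqref{C3} follow from \eqref{data}, \eqref{A2}, Jensen's
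inequality, Assumption~\ref{ass:M} and Lemma~\ref{lem:reg}. For balls with $r<h$
we use $\mu^k\lesssim h^{2\alpha-2}\le r^{2\alpha-2}$.

The first three terms in \eqref{interp} are bounded by \eqref{A3}, \eqref{A4} and
\eqref{R2}, since $V=(a_1-w_1)/z_1$. For the fourth, \eqref{mix2} and \eqref{mob}
give, for each species,
\[
D_i^{-1}(\Pi_hj-\tj)_\sigma=m_\sigma(\gh I_ha-\Pi_h\nabla a)_\sigma
+\frac1{|B_K|}\int_{B_K}(m_\sigma-u)\nabla a\cdot\nu_\sigma .
\]
The first term is $O(h^s)$ in $\|\cdot\|_\E$ by \eqref{A4}. On $B_K$ we have
$|m_\sigma-u|\lesssim g$, where $g=|w-\tw|+\sum_L|\tw_L-\tw_K|$ on $K$ and the
sum runs over the neighbours of $K$. The function $g$ is bounded. It satisfies
$\|g\|\lesssim h^s$ by \eqref{A3}, because the cells with a Dirichlet face have
total volume $O(h)$. By \eqref{N3}, the second term is
$\lesssim\|g\nabla a\|\lesssim h^\gamma$.

Let $\langle\cdot\rangle$ denote the mean over $(t_{k-1},t_k)$, and let
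$\tu(t)=e^{I_hw(t)}$. We test \eqref{mix1} with $R_h\p$, take the mean, and
subtract the result from $r^k(\p)$. This gives
\begin{align*}
r^k(\p)={}&(\langle\dt\tu-\dt u\rangle,\p)+(\langle\dt u-f(u)\rangle,\p-R_h\p)
+(\langle f(u)\rangle-f(\tu^k),\p)\\
&+(\Pi_hj(t_k)-\tj^k,\gh\p)_\E
+\big[(j(t_k),\nabla R_h\p)-(\Pi_hj(t_k),\gh\p)_\E\big]\\
&+(\langle j\rangle-j(t_k),\nabla R_h\p).
\end{align*}
For the first term, \eqref{A3} and \eqref{N3} yield
\begin{equation}\label{dtu}
\|\dt\tu-\dt u\|\le\|\tu\,(I_h\dt w-\dt w)\|+\|(\tu-u)\dt w\|\lesssim h^\gamma\Xi.
\end{equation}
Up to the factor $|\p|_1$, the second term is $O(h)$, the third is
$O(h^s+\tau_k)$ and the fourth is $O(h^\gamma)$. The fifth is $O(h^\gamma)$ by
\eqref{A5}, because $\|j\|_{(\gamma)}\lesssim1$ by \eqref{N4}. For the sixth,
\eqref{R4} shows that for $t\in(t_{k-1},t_k)$
\[
\|j(t_k)-j(t)\|\lesssim\|(u(t_k)-u(t))\nabla a(t_k)\|+\|\nabla a(t_k)-\nabla a(t)\|
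\lesssim\tau_k\langle\Xi\rangle.
\]
Therefore $\|r^k\|_{1,*}\lesssim(h^\gamma+\tau_k)\langle\Xi\rangle$.

Now let $g=z\cdot u+Q$. We test \eqref{mix3} with $R_h\p$ and recall that
$R_h\p-\p$ has zero cell means. We find $\rho^k=\rho(t_k)$, where
\begin{align*}
\rho(t)(\p)={}&\lambda^2(\gh I_hV-\Pi_h\nabla V,\gh\p)_\E
+\lambda^2\big[(\Pi_h\nabla V,\gh\p)_\E-(\nabla V,\nabla R_h\p)\big]\\
&+(g-I_hg,R_h\p-\p)+(z\cdot(u-\tu),\p).
\end{align*}
By Lemma~\ref{lem:approx} and \eqref{R2}, the first line is
$\lesssim h^s\lambda|\p|_1$ and the second is $\lesssim h^s\|\p\|$. Thus
$\|\rho^k\|_{\lambda,*}\lesssim h^s$. We then differentiate the formula in time.
Using \eqref{dtu}, and $\|\dt g\|_{(\gamma)}\lesssim\Xi$ from \eqref{N4}, we get
$\|\dd\rho^k\|_{\lambda,*}\lesssim h^\gamma\langle\Xi\rangle$. The bound on
$\eta_n$ follows from \eqref{R3}.
\end{proof}

From here to the end of Section~\ref{sec:cont} we fix an arbitrary comparison
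sequence. The constants depend on $\Lambda,\alpha,q$ and the data.

\subsection{The truncated scheme}
Since $z_1<0<z_2$, there is $V_*\ge\Lambda$ such that
\[
z\cdot e^{a-zV_*}+\|Q\|_\infty<0<z\cdot e^{a+zV_*}-\|Q\|_\infty
\qquad\text{whenever }\max_i|a_i|\le\Lambda+1.
\]
Put $M_1=\Lambda+1+V_*\max_i|z_i|$, and let $\bar w$ be the projection of $w$ onto
$[-M_1,M_1]$. Let $E$ be the $C^1$ function that equals the exponential on this
interval and is affine on each side of it. Then $E'\simeq1$, and $E'$ is Lipschitz.

The \emph{truncated scheme} is \eqref{SG1}--\eqref{SG2} with $u_h=E(w_h)$, with
$f(e^{\bar w_h})$ in place of $f(u_h)$, and with $j_h=-F(w_h,\gh a_h)$, where
\[
F_i(w,g)_\sigma=D_i\,m(\bar w_{i,K},\bar w_{i,L},d_\sigma g_{i,\sigma})\,g_{i,\sigma}.
\]
It coincides with Problem~\ref{pb:SG} when $\|w_h^k\|_\infty\le M_1$ for all $k$.
The truncation does not affect the comparison sequence. By \eqref{mob} and
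\eqref{mono}, for each face and species,
\begin{equation}\label{F}
F(w,0)=0,\qquad\partial_gF\simeq1,\qquad
|F(w,g)-F(w',g)|\lesssim\{\min(1,|w-w'|)\}\,|g|.
\end{equation}

\begin{lemma}\label{lem:trunc}
The truncated scheme has a solution. For any solution and any $k\ge0$, the bound
$\|a_h^k\|_\infty\le\Lambda+1$ implies $\|w_h^k\|_\infty\le M_1$.
\end{lemma}

\begin{proof}
Let $P$ be a primitive of $E$. At step $k$, freeze the values of $m$ and $f$. The
scheme is then the Euler--Lagrange system of the strictly convex, coercive function
\[
\sum_i\Big[\int_\Omega P(a_i-z_iV)-(u_{h,i}^{k-1}+\tau_kf_i,a_i)
+\frac{\tau_kD_i}2(m_i\gh a_i,\gh a_i)_\E\Big]+\frac{\lambda^2}2|V|_1^2-(Q,V).
\]
The minimizer depends continuously on the frozen values, and the truncated values
of $m$ and $f$ lie in a compact box on which $m>0$. Brouwer's theorem gives a
solution. The initial potential $V_h^0$ is found by minimizing in $V$ alone.

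Suppose that $V_h^k$ has a maximum larger than $V_*$. It is attained in a cell $K$.
We test \eqref{SG2} with the indicator of $K$. The left-hand side is nonnegative.
The right-hand side is negative, by the choice of $V_*$ and because
$v\mapsto z\cdot E(a-zv)$ decreases. Hence $V_h^k\le V_*$, and in the same way
$V_h^k\ge-V_*$.
\end{proof}

We fix a solution of the truncated scheme and define the errors
\[
e=a_h-\ta,\qquad\psi=V_h-\tV,\qquad\ell=w_h-\tw=e-z\psi.
\]
They vanish on the Dirichlet faces, and $e^0=0$. For $\p\in(X_h^0)^N$ and
$\p\in X_h^0$, respectively, they satisfy
\begin{gather}
(\dd(u_h^k-\tu^k),\p)-(j_h^k-\tj^k,\gh\p)_\E
=(f(e^{\bar w_h^k})-f(\tu^k),\p)-r^k(\p),\label{E1}\\
\lambda^2(\gh\psi^k,\gh\p)_\E=(z\cdot(u_h^k-\tu^k),\p)-\rho^k(\p).\label{E2}
\end{gather}

\subsection{Estimating $\ell$ in terms of $e$}
The seminorm $|\ell|_1$ cannot be bounded by $|e|_1$ uniformly in $\lambda$ and
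$h$, because $\ell$ inherits the layers. The following lemma provides a substitute.

\begin{lemma}\label{lem:envelope}
Let $e\in(X_h^0)^N$, $\psi\in X_h^0$ and $\ell=e-z\psi$. Assume that, for some
piecewise constant $c_i\simeq1$ and some linear functional $\mathcal G$,
\[
\lambda^2(\gh\psi,\gh\p)_\E=\Big(\sum_iz_ic_i\ell_i,\p\Big)-\mathcal G(\p)
\qquad\text{for all }\p\in X_h^0.
\]
Then there are $\Phi,\zeta\in X_h^0$, with $\Phi\ge0$, such that
\[
|\ell|\lesssim\Phi+|\zeta|\ \text{ in }\Omega,\qquad
\|\zeta\|\lesssim\|\mathcal G\|_{\lambda,*},\qquad
\|\Phi\|\lesssim\|\ell\|+\|\zeta\|,\qquad|\Phi|_1\lesssim|e|_1.
\]
If $\mathcal G(\p)=\lambda^2(\gh v,\gh\p)_\E$ with $v\in X_h$, then also
$|\zeta|_1\le|v|_1$.
\end{lemma}

\begin{proof}
Set $\hat e=e_1/z_1$ and $\theta=\ell_1/z_1=\hat e-\psi$. The potential cancels in
\[
g_i:=e_i-z_i\hat e=\ell_i-z_i\theta.
\]
Hence $g=\sum_i|g_i|\in X_h^0$ satisfies both $\|g\|\lesssim\|\ell\|$ and
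$|g|_1\lesssim|e|_1$.

Let $\kappa=\sum_iz_i^2c_i$, and let $\kappa_0\simeq1$ be a constant lower bound for
$\kappa$. With $\mathcal A_\kappa(v,\p)=\lambda^2(\gh v,\gh\p)_\E+(\kappa v,\p)$,
the hypothesis reads
\[
\mathcal A_\kappa(\theta,\p)=\lambda^2(\gh\hat e,\gh\p)_\E
-\Big(\sum_iz_ic_ig_i,\p\Big)+\mathcal G(\p).
\]
We split $\theta=\theta_1+\theta_2+\zeta$ in $X_h^0$, according to the three terms
on the right. Testing the equations of $\theta_1$ and $\zeta$ with their own
solutions gives $|\theta_1|_1\le|\hat e|_1$ and both bounds on $\zeta$.

Let $\Theta\in X_h^0$ solve $\mathcal A_{\kappa_0}(\Theta,\p)=(g,\p)$. The matrices
of $\mathcal A_\kappa$ and $\mathcal A_{\kappa_0}$ are M-matrices. Thus
$\Theta\ge0$, so that $\mathcal A_\kappa(\Theta,\p)\ge(g,\p)$ for $\p\ge0$, and by
comparison $|\theta_2|\lesssim\Theta$. As $\kappa_0$ is constant, we can expand in
eigenvectors of the discrete Laplacian, which gives
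\[
\kappa_0\|\Theta\|\le\|g\|,\qquad\kappa_0|\Theta|_1\le|g|_1.
\]
Finally,
$\|\theta_1\|\le\|\theta\|+\|\theta_2\|+\|\zeta\|\lesssim\|\ell\|+\|\zeta\|$.
Since $\ell_i=z_i\theta+g_i$, the function $\Phi=|\theta_1|+\Theta+g$ has the
required properties.
\end{proof}

\subsection{Estimating the error of the truncated scheme}
We apply the relative entropy method \cite{Da} to the free energy of the system
\cite{GG}.

\begin{lemma}\label{lem:energy}
If $\eta\le1$ and $\tau$ is small enough, then for all $n\ge0$
\[
\|\ell^n\|^2+\lambda^2|\psi^n|_1^2
+\sum_{k=1}^n\tau_k\big(|e^k|_1^2+\|j_h^k-\tj^k\|_\E^2\big)\lesssim\eta_n^2.
\]
\end{lemma}

\begin{proof}
For $l,\omega\in\R$ let $\Psi(l;\omega)=P(\omega+l)-P(\omega)-E(\omega)l$, and let
$\Psi^*(\cdot\,;\omega)$ be its Legendre transform. Both functions are comparable
to the square of their first argument, and
\[
|\partial_\omega\Psi(l;\omega)|=|E(\omega+l)-E(\omega)-E'(\omega)l|
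\lesssim\min(l^2,|l|).
\]
With $x^k=u_h^k-\tu^k=\partial_l\Psi(\ell^k;\tw^k)$, we define
\[
H_k=\sum_i\int_\Omega\Psi^*(x_i^k;\tw_i^k)+\frac{\lambda^2}2|\psi^k|_1^2
\simeq\|\ell^k\|^2+\lambda^2|\psi^k|_1^2.
\]
Since $\ell^0=-z\psi^0$, testing \eqref{E2} with $\psi^0$ gives
$H_0\lesssim\|\rho^0\|_{\lambda,*}^2\le\eta_0^2$.

Let $1\le k\le n$. For each cell and species, the Fenchel--Young inequality and its
equality case give
\[
(x^k-x^{k-1})\ell^k\ge\Psi^*(x^k;\tw^k)-\Psi^*(x^{k-1};\tw^{k-1})
+\Psi(\ell^k;\tw^k)-\Psi(\ell^k;\tw^{k-1}).
\]
By \eqref{E2},
\[
(z\cdot\dd x^k,\psi^k)=\lambda^2(\gh\dd\psi^k,\gh\psi^k)_\E+\dd\rho^k(\psi^k).
\]
We test \eqref{E1} with $e^k=\ell^k+z\psi^k$, and we split the flux error as
\begin{equation}\label{split}
\tj-j_h=\big[F(w_h,\gh a_h)-F(w_h,\gh\ta)\big]+\big[F(w_h,\gh\ta)-F(\tw,\gh\ta)\big].
\end{equation}
We use \eqref{F}, the bound $\|\psi^k\|_\lambda\lesssim H_k^{1/2}+|e^k|_1$, which
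follows from $z_1\psi=e_1-\ell_1$, and Young's inequality. The result is
\begin{equation}\label{energy}
\dd H_k+c|e^k|_1^2\le C\big(H_k+\mathcal I_k+\mathcal J_k
+\|r^k\|_{1,*}^2+\|\dd\rho^k\|_{\lambda,*}^2\big),
\end{equation}
where
\[
\mathcal I_k=\int_\Omega\min(1,|\ell^k|)^2\mu^k,\qquad
\mathcal J_k=\int_\Omega|\dd\tw^k|\min(|\ell^k|^2,|\ell^k|).
\]

Since $x_i^k=c_i\ell_i^k$ with $c_i\simeq1$, Lemma~\ref{lem:envelope} applies to
\eqref{E2}, with $\mathcal G=\rho^k$. For the exponent $q'\in[1,2)$ conjugate to
$q$ we have $\min(\zeta^2,|\zeta|)^{q'}\le\zeta^2$. H\"older's inequality then gives
\begin{align*}
\mathcal I_k&\lesssim\int_\Omega\Phi^2\mu^k+\|\mu^k\|_{q/2}\|\zeta\|^{2(1-2/q)},\\
\mathcal J_k&\lesssim\|\dd\tw^k\|\,\|\Phi\|_4^2+\|\dd\tw^k\|_q\|\zeta\|^{2(1-1/q)}.
\end{align*}
Here $\|\zeta\|\lesssim\|\rho^k\|_{\lambda,*}\le1$. By \eqref{sob}, \eqref{C1} and
\eqref{C3}, for every $\eps>0$,
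\begin{equation}\label{IJ}
\mathcal I_k+\mathcal J_k\le\eps|e^k|_1^2
+C_\eps\big(H_k+(1+\|\dd\tw^k\|_q)\eta_n^2\big).
\end{equation}
We fix $\eps$ so that the first term is absorbed in \eqref{energy}. For small
$\tau$, the discrete Gronwall lemma and \eqref{C2} yield
$\max_{k\le n}H_k+\sum_{k\le n}\tau_k|e^k|_1^2\lesssim\eta_n^2$. Finally,
\eqref{split} shows that
$\|j_h^k-\tj^k\|_\E^2\lesssim|e^k|_1^2+\mathcal I_k$, and we use \eqref{IJ} again.
\end{proof}

\subsection{The continuation argument}\label{sec:cont}
It remains to remove the truncation. In \cite{BBPP,CMZ} a continuation argument on
the maximum norm is closed by an inverse inequality, which requires an order of
convergence above $d/2$. We use instead the equation at a fixed time level,
together with a bound on the time derivative. For $k\ge1$ set
\[
\chi^k=\dd V_h^k-\dd U^k,\qquad b^k=\dd a_h^k-z\,\dd U^k=\dd w_h^k+z\chi^k.
\]
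Both vanish on the Dirichlet faces. Let
\[
Y_k=\|\dd w_h^k\|^2+\lambda^2|\chi^k|_1^2,\qquad G_k=|b^k|_1^2.
\]
For a constant $\K\ge1$, to be chosen later, we want to prove that
\begin{equation}\label{boot}
Y_n+\sum_{k=1}^n\tau_kG_k\le\K.
\end{equation}
Only the constants written $C_\K$ depend on $\K$.

\begin{lemma}\label{lem:Linf}
Assume the hypotheses of Lemma~\ref{lem:energy}. There is $\vartheta>0$ such that,
if $n=0$ or if \eqref{boot} holds at the level $n$, then
$\|e^n\|_\infty\le C_\K\eta^\vartheta$ and
\begin{equation}\label{form}
\big\|\{\Phi^2\}^{1/2}\gh a_h^n\big\|_\E^2
\le C\int_\Omega\Phi^2\mu^n+C_\K\eta^\vartheta|\Phi|_1^2
\qquad\text{for all }\Phi\in X_h^0.
\end{equation}
\end{lemma}

\begin{proof}
For $n=0$ this is clear, since $e^0=0$. For $n\ge1$, Lemma~\ref{lem:energy},
\eqref{boot}, \eqref{C0} and \eqref{C2} give
\[
|e^n|_1^2\le2\sum_{k\le n}\tau_k(\gh\dd e^k,\gh e^k)_\E\lesssim\K^{1/2}\eta.
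\]
We fix a species and omit the indices $i$ and $n$. By \eqref{F}, the scheme can be
written as
\begin{equation}\label{ell}
(\hat m\gh e,\gh\p)_\E=(g,\p)-(\hat m\gh\ta,\gh\p)_\E,
\end{equation}
where $\hat m\simeq1$, and $g=f(e^{\bar w_h})-\dd u_h$ satisfies
$\|g\|\lesssim\K^{1/2}$.

We use Stampacchia's truncation method. For $l>0$ let $A_l$ be the set where $e>l$,
and let $\omega(l)=|A_l|^{1/3}+(\int_{A_l}\mu)^{1/2}$. We take $\p=(e-l)_+$. Then
$\gh e\,\gh\p\ge|\gh\p|^2$, and $\gh\p$ vanishes except on faces of cells in $A_l$.
Also $\|\p\|\le|A_l|^{1/3}\|\p\|_6$. Hence \eqref{ell} gives
$|\p|_1\le C_\K\omega(l)$. Let $\beta=p/2\in(1,2]$. By \eqref{sob} and Chebyshev's
inequality, applied to $\p$ and to $e$,
\[
\omega(l')\le C_\K\Big(\frac{\omega(l)}{l'-l}\Big)^\beta\quad\text{for }l'>l,
\qquad\omega(l)\lesssim\Big(\frac{|e|_1}l\Big)^\beta.
\]
By the iteration lemma \cite[Chapter II, Lemma B.1]{KS}, the first inequality
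implies that $\omega$ vanishes at $l+C_\K\omega(l)^{1-1/\beta}$. We choose
$l=|e|_1^{1/2}$, and we argue in the same way for $-e$. This gives
$\|e\|_\infty\le C_\K\eta^\vartheta$ with $\vartheta=(\beta-1)/4$.

Next we take $\p=e\Phi^2$, for which
$\gh\p=\{\Phi^2\}\gh e+2\{e\}\{\Phi\}\gh\Phi$. Let
$X=\|\{\Phi^2\}^{1/2}\gh e\|_\E$ and
$\widetilde X=\|\{\Phi^2\}^{1/2}\gh\ta\|_\E$. Since $\{\Phi\}^2\le\{\Phi^2\}$,
equation \eqref{ell} gives
\[
X^2\lesssim X\widetilde X+\|e\|_\infty(X+\widetilde X)|\Phi|_1
+\|e\|_\infty\|g\|\,\|\Phi\|_4^2.
\]
We have $\widetilde X^2\lesssim\int\Phi^2\mu$ by the definition of $\mu$. Young's
inequality and \eqref{sob} now give \eqref{form}.
\end{proof}

To start the induction we need one of the following conditions:
\begin{equation}\label{start}
\begin{aligned}
&\text{(a)}\quad a_h^0\text{ is constant, and }f(e^{a_h^0-zv})=0
\text{ for all }v\in\R;\\
&\text{(b)}\quad\eta_1\le\Lambda\tau_1.
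\end{aligned}
\end{equation}

\begin{lemma}\label{lem:cont}
Assume (a) or (b) in \eqref{start}. There are $\K$, $\eta_*$ and $\tau_*$ such that,
if $\eta\le\eta_*$ and $\tau\le\tau_*$, then \eqref{boot} holds for all $n\ge1$, and
$\|w_h^n\|_\infty\le M_1$ for all $n\ge0$.
\end{lemma}

\begin{proof}
\emph{The first level.} In case (a), Lemma~\ref{lem:trunc} shows that the initial
state is not truncated. Its flux and its reaction term vanish. Thus \eqref{SG1} also
holds for $k=0$, if we set all difference quotients at level $0$ equal to zero. We
put $k_0=0$, so that $Y_{k_0}=0$.

In case (b) we put $k_0=1$. Lemma~\ref{lem:energy} gives
\[
\|\ell^0\|^2+\|\ell^1\|^2+\lambda^2|\psi^0|_1^2+\lambda^2|\psi^1|_1^2
+\tau_1|e^1|_1^2\lesssim\tau_1^2.
\]
With \eqref{C0}--\eqref{C2}, this yields $Y_1+\tau_1G_1\le C$.

In both cases \eqref{boot} holds at the level $k_0$ if $\K$ is large. Let $n>k_0$,
assume \eqref{boot} at the levels $k_0,\dots,n-1$, and let $k_0<k\le n$.

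\emph{The equation for the time derivative.} By \eqref{SG2},
\[
\lambda^2(\gh\chi^k,\gh\p)_\E=(z\cdot\dd u_h^k,\p)-\lambda^2(\gh\dd U^k,\gh\p)_\E .
\]
Hence Lemma~\ref{lem:envelope} applies to $(b^k,\chi^k,\dd w_h^k)$ in place of
$(e,\psi,\ell)$. Using its last assertion, and renaming $\Phi+|\zeta|$ as $\Phi$,
we obtain
\begin{equation}\label{env2}
|\dd w_h^k|\lesssim\Phi,\qquad\|\Phi\|^2\lesssim1+Y_k,\qquad|\Phi|_1^2\lesssim1+G_k.
\end{equation}
By \eqref{F}, by \eqref{form} at the level $k-1$, and by \eqref{sob},
\begin{multline*}
\tau_k^{-2}\|F(w_h^k,\gh a_h^{k-1})-F(w_h^{k-1},\gh a_h^{k-1})\|_\E^2\\
\le(\eps+C_\K\eta^\vartheta)(1+G_k)+C_\eps(1+Y_k).
\end{multline*}
Again by \eqref{F},
\[
\big(F(w_h^k,\gh a_h^k)-F(w_h^k,\gh a_h^{k-1}),\gh b^k\big)_\E\ge\tau_k(cG_k-C).
\]
We subtract \eqref{SG1} at the level $k-1$ from \eqref{SG1} at the level $k$, and
test with $b^k$. The reaction terms contribute at most $C\tau_k(Y_kG_k)^{1/2}$. We
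fix a small $\eps$, independent of $\K$, and we require
\begin{equation}\label{req}
C_\K\eta^\vartheta\le\eps\le1.
\end{equation}
We then find
\begin{equation}\label{Z}
Z_k+c\tau_kG_k\le C\tau_k(1+Y_k),
\end{equation}
where, by \eqref{SG2},
\begin{align*}
Z_k&=(\dd u_h^k-\dd u_h^{k-1},b^k)\\
&=(\dd u_h^k-\dd u_h^{k-1},\dd w_h^k)
+\lambda^2(\gh(\dd V_h^k-\dd V_h^{k-1}),\gh\chi^k)_\E.
\end{align*}
Young's inequality gives $Z_k\ge cY_k-C(1+Y_{k-1})$. For $\tau$ small,
independently of $\K$, this yields the preliminary bound
\begin{equation}\label{crude}
Y_k\le C\K\qquad\text{for }k_0<k\le n.
\end{equation}

\emph{A telescoping bound.} Let
\[
y_k=\sum_i\int_\Omega\frac{(\dd u^k_{h,i})^2}{2E'(w^k_{h,i})}
+\frac{\lambda^2}2|\chi^k|_1^2\simeq Y_k.
\]
For one cell and one species, write $v=\dd w_h^k$, $\dd u_h^k=\hat Ev$ and
$E'_k=E'(w_h^k)$. The difference quotient $\hat E$ differs from $E'_k$ and from
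$E'_{k-1}$ by $O(\tau_k|v|)$. Therefore
\begin{align*}
(\dd u_h^k-\dd u_h^{k-1})v
&\ge\Big(\hat E-\frac{E'_{k-1}}2\Big)v^2-\frac{(\dd u_h^{k-1})^2}{2E'_{k-1}}\\
&\ge\frac{(\dd u_h^k)^2}{2E'_k}-\frac{(\dd u_h^{k-1})^2}{2E'_{k-1}}-C\tau_k|v|^3.
\end{align*}
By \eqref{env2} and \eqref{sob},
\[
\|\dd w_h^k\|_3^3\lesssim\|\Phi\|^{3/2}\|\Phi\|_6^{3/2}
\lesssim(1+Y_k)^{3/4}(1+G_k)^{3/4}.
\]
We insert these bounds into \eqref{Z}, and we use Young's inequality and
\eqref{crude}. This gives
\begin{equation}\label{tele}
y_k-y_{k-1}+c\tau_kG_k\le C\tau_k(1+Y_k^3)+C\K^{1/2}|\dd U^k-\dd U^{k-1}|_1.
\end{equation}

\emph{The cubic term.} Here we use the closeness to the comparison sequence. Let
\[
\varrho_k=\|j_h^k-\tj^k\|_\E+\|\ell^k\|+\|r^k\|_{1,*}+\|\dd\rho^k\|_{\lambda,*},
\]
so that $\sum_k\tau_k\varrho_k^2\lesssim\eta^2$ by Lemma~\ref{lem:energy}. Testing
\eqref{E1} with $b^k$ and using \eqref{E2}, we get
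\[
(\dd u_h^k-\dd\tu^k,\dd w_h^k)+\lambda^2(\gh(\dd V_h^k-\dd\tV^k),\gh\chi^k)_\E
+\dd\rho^k(\chi^k)\le C\varrho_kG_k^{1/2}.
\]
By \eqref{C0} and \eqref{C1}, the sum of the first two terms is at least $cY_k-C$.
Also $\|\chi^k\|_\lambda\lesssim Y_k^{1/2}+G_k^{1/2}$. Hence
\[
Y_k\le C_1+C_1(\varrho_k^2+\varrho_kG_k^{1/2}).
\]
So either $Y_k\le2C_1$, or $Y_k\le2C_1(\varrho_k^2+\varrho_kG_k^{1/2})$. In both
cases \eqref{crude} gives, for every $\eps'>0$,
\[
Y_k^3\le C+C\K^2(\varrho_k^2+\varrho_kG_k^{1/2})
\le C+\eps'G_k+C_{\eps'}\K^4\varrho_k^2.
\]

\emph{Conclusion.} We absorb $\eps'G_k$ in \eqref{tele}, sum over $k_0<k\le n$, and
use \eqref{C0} and the bound at the first level. We obtain
\[
Y_n+\sum_{k=1}^n\tau_kG_k\le C_2(1+\K^{1/2}+\K^4\eta^2),
\]
with $C_2$ independent of $\K$. We first fix $\K$ with $C_2(2+\K^{1/2})\le\K$. We
then fix $\eta_*\le\K^{-2}$ so that \eqref{req} holds, also for the constant $C_\K$
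of Lemma~\ref{lem:Linf}. This proves \eqref{boot} at the level $n$, and so at all
levels. Lemma~\ref{lem:Linf} now gives $\|e^n\|_\infty\le1$ for all $n$, and
Lemma~\ref{lem:trunc} gives $\|w_h^n\|_\infty\le M_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the comparison sequence of Lemma~\ref{lem:cons}, for which
$\eta\lesssim h^\gamma+\tau$. If the solution starts from equilibrium, then (a)
holds in \eqref{start}. If $\tau_1\ge h^\gamma$, then $\eta_1\lesssim\tau_1$, and
(b) holds once $\Lambda$ is large enough.

For small $h$ and $\tau$, Lemmas~\ref{lem:trunc} and~\ref{lem:cont} provide a
solution of Problem~\ref{pb:SG} with $\|w_h^k\|_\infty\le M_1$. Conversely, every
such solution solves the truncated scheme, so Lemma~\ref{lem:energy} applies to it.
The bounds \eqref{main1} and \eqref{main2} follow from that lemma, from
\eqref{interp}, and from $\|\psi^k\|\lesssim\|\ell^k\|+|e^k|_1$.
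\end{proof}

\subsection{Proof of Lemma \ref{lem:reg}}\label{sec:reg}
All the equations below are meant in the weak sense, with test functions in $H^1_D$.

\emph{Step 1: a problem without a small parameter.} Let $\kappa\simeq1$ be
measurable, and let
\[
-\nabla\cdot(\kappa\nabla v)=g,\qquad v-v^D\in H^1_D,\qquad
\|g\|+\|v^D\|_{W^{2,\infty}}\le1.
\]
For $d=2,3$ we use two known results on sets that are regular in the sense of
Gr\"oger. There are $\alpha>0$ and $q>2$, depending only on the geometry and on the
upper and lower bounds of $\kappa$, such that $(1-\nabla\cdot\kappa\nabla)^{-1}$ is
bounded, uniformly in $\kappa$,
\begin{itemize}
\item from $W_D^{-1,4}$ to $C^\alpha(\overline\Omega)$; see \cite{HMRS}, and
\cite[Theorem 6]{DZ} for the uniformity;
\item from $W_D^{-1,q}$ to $W_D^{1,q}$; see \cite{Gr} and \cite[Theorem 5.6]{HJKR}.
\end{itemize}
Here $W_D^{-1,q}$ is the dual of $W_D^{1,q'}$, and we may take $\alpha\le1/2$ and
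$q\le4$. We apply these results to $v-v^D$. Since $L^2\subset W_D^{-1,4}$, we get
\begin{equation}\label{holder}
\|v\|_{C^\alpha}+\|\nabla v\|_q\lesssim1.
\end{equation}
For $d=1$, $\kappa v'$ is bounded in $H^1$, and \eqref{holder} holds with
$\alpha=1/2$ and $q=\infty$.

Let $B=B(x_0,r)$ with $x_0\in\overline\Omega$, and let $\theta$ be a cut-off function
for $B$, supported in $2B$. Put $l=0$ if $2B$ meets $\Gamma_D$, and $l=(v-v^D)(x_0)$
otherwise. Then $|v-v^D-l|\lesssim r^\alpha$ on $2B\cap\Omega$. Testing with
$\theta^2(v-v^D-l)$ gives the Caccioppoli bound
\begin{equation}\label{morrey}
\int_{B\cap\Omega}|\nabla v|^2\lesssim r^{d-2+2\alpha}+r^d+r^{d/2+\alpha}
\lesssim r^{d-2+2\alpha}.
\end{equation}

Suppose in addition that $\|\kappa\|_{(s_0)}\lesssim1$. Let $|y|\le1/4$ and
$\delta=|y|^{1/2}$. Let now $\theta$ vanish on $\Omega_\delta$ and equal $1$ on
$\Omega\setminus\Omega_{2\delta}$, with $|\nabla\theta|\lesssim1/\delta$. We test the
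equation satisfied by $\dy v$ with $\theta^2\dy v$. Since
$\|\dy v\|_{L^2(\Omega\setminus\Omega_\delta)}\lesssim|y|$, we get
\[
\|\theta\,\dy\nabla v\|^2\lesssim\|(\dy\kappa)\nabla v\|^2+|y|^2\delta^{-2}+|y|
\lesssim|y|^{2s_0(1-2/q)},
\]
where we used \eqref{N3}. The remaining part of $\|\dy\nabla v\|_{L^2(\R^d)}$ is at
most $2\|\nabla v\|_{L^2(\Omega_{3\delta})}\lesssim\delta^{1/2-1/q}$. Hence
\begin{equation}\label{fracgrad}
\|\nabla v\|_{(s_1)}\lesssim1,\qquad s_1=\min(s_0,1/4)\,(1-2/q).
\end{equation}

\emph{Step 2: a singularly perturbed problem.} Let $\kappa\simeq1$ be measurable, let
$0<\varsigma\le1/2$, and let
\[
-\lambda^2\Delta v+\kappa(v-v^0)=0,\qquad v-v^D\in H^1_D,\qquad
\|v^0\|_{(\varsigma)}+\|v^D\|_{W^{2,\infty}}\le1.
\]
By \eqref{N2}, the function $\hat v=v^D+S_\lambda(v^0-v^D)$ satisfies
$\|\hat v-v^0\|+\lambda\|\nabla\hat v\|\lesssim\lambda^\varsigma$ and
$\|\hat v\|_{(\varsigma)}\lesssim1$. Testing with $v-\hat v$ gives
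$\|v-\hat v\|+\lambda\|v-\hat v\|_{H^1}\lesssim\lambda^\varsigma$. By \eqref{N1},
$\|v-\hat v\|_{(\varsigma)}\lesssim1$. Consequently
\begin{equation}\label{sp}
\|v\|_{(\varsigma)}\lesssim1,\qquad
\|v-v^0\|+\lambda\|\nabla v\|+\lambda^2\|\Delta v\|\lesssim\lambda^\varsigma.
\end{equation}
We combine this with \eqref{fracgrad} for the Laplacian, and find
\[
\lambda\|\dy\nabla v\|_{L^2(\R^d)}
\lesssim\min(\lambda^\varsigma,\lambda^{\varsigma-1}|y|^{s_1})\le|y|^{\varsigma s_1}.
\]
Thus $\lambda\|\nabla v\|_{(\varsigma s_1)}\lesssim1$. For $d=1$, \eqref{sp} and
\eqref{N1} give directly $\lambda\|v'\|_{(\varsigma)}\lesssim1$.

\emph{Step 3: the solution at a fixed time.} For almost every $t$, Step 1 applies to
$a_i$, with $\kappa=D_iu_i$ and $g=f_i(u)-\dt u_i$. This gives \eqref{R1} and the
bound on $\|\nabla a\|_q$. In particular, $V=(a_1-w_1)/z_1$ is bounded.

Let $V^0(x)$ be the root of $z\cdot e^{a(x)-zV^0}+Q(x)=0$. It is a smooth function
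of $a(x)$ and $Q(x)$, so $\|V^0\|_\infty+\|V^0\|_{(s_0)}\lesssim1$. By the mean value
theorem, $z\cdot u+Q=-\kappa(V-V^0)$ with $\kappa\simeq1$. Step 2, with
$\varsigma=s_0$, gives $\|w\|_{(s_0)}\lesssim1$ and the bound on $\lambda\nabla V$.
Now \eqref{fracgrad} applies to $a_i$, which proves \eqref{R2} for some $s>0$. These
bounds extend to all $t$, because $a$ and $V$ are continuous with values in $H^1$.

\emph{Step 4: the time derivative.} Let $\Xi_0=1+\|\dt a\|_{H^1}$. Differentiating
\eqref{mix3}, we get
\[
-\lambda^2\Delta\dt V+\kappa(\dt V-v^0)=0,\qquad\kappa=\sum_iz_i^2u_i,\qquad
v^0=\frac1\kappa\sum_iz_iu_i\dt a_i.
\]
By \eqref{N4} with the exponent $6$, $\|v^0\|_{(2s_0/3)}\lesssim\Xi_0$. Step 2 gives
$\|\dt w\|_{(s)}+\lambda\|\nabla\dt V\|_{(s)}\lesssim\Xi_0$, possibly with a smaller
$s$.

Let $g=\sum_i|\dt a_i-z_i\dt U|\in H^1_D$, so that $|v^0-\dt U|\lesssim g$. Let
$\kappa_0\simeq1$ be a constant lower bound for $\kappa$, and let $\Theta\in H^1_D$
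solve $(\kappa_0-\lambda^2\Delta)\Theta=g$. Then $\Theta\ge0$, and
$\|\Theta\|_{H^1}\lesssim\|g\|_{H^1}$ by the spectral theorem. The comparison
principle gives $|\dt V|\le\|\dt U\|_\infty+C\Theta$. Hence
\[
|\dt w|\lesssim1+g+\Theta,\qquad\|1+g+\Theta\|_{H^1}\lesssim\Xi_0.
\]
Sobolev's embedding gives $\|\dt w\|_q\lesssim\Xi_0$, which completes \eqref{R3}.
Lemma~\ref{lem:trace}, with $\mu=|\nabla a(t)|^2$, gives \eqref{R4}.

Finally, let $d=1$ and $s_0=1/2$. Then $q=\infty$, and \eqref{N4} causes no loss,
since $H^1\subset L^\infty$. Thus Step 2 applies to both $V$ and $\dt V$ with
$\varsigma=1/2$. Moreover $a_i'=-j_i/(D_iu_i)$, with $j_i$ bounded in $H^1$, so
$\|a'\|_{(1/2)}\lesssim1$. We can therefore take $s=1/2$. \qed

\section{Examples}\label{sec:examples}

\subsection{Example 1: signals applied at an operating point}\label{sec:ex1}

\begin{proof}[Proof of Theorem~\ref{thm:signal}]
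We construct the solution as a limit of discrete solutions. The steady state, viewed
as a solution for the constant boundary potential $U(0)$, satisfies
Assumption~\ref{ass:M} with $M_0$ in place of $M$. Hence Lemmas~\ref{lem:reg}
and~\ref{lem:cons} apply to it. Let $q$ and $\gamma$ be the resulting exponents, and
take uniform time steps with $h^\gamma\le\tau\to0$. Set
\begin{gather*}
W^0=0,\qquad W^k=I_h\big(U(t_{k-1})-U(0)\big)\quad(k\ge1),\\
U^k=I_hU(0)+W^k,\qquad\ta^k=I_ha^*+zW^k,\qquad\tV^k=I_hV^*+W^k.
\end{gather*}
Then $\tw^k$ does not depend on $k$, and \eqref{C0}--\eqref{C3} hold with $\Lambda$
determined by $M_0$ and the data.

By \eqref{F}, the shift changes $\|r^k\|_{1,*}$ by $O(|W^k|_1)$. It adds
$\lambda^2(\gh W^k,\gh\p)_\E$ to $\rho^k(\p)$. By \eqref{small},
\[
\max_k|W^k|_1^2+\sum_k\tau|\dd W^k|_1^2\lesssim\delta_*^2.
\]
For $\delta_*\le1$ we therefore have $\eta\lesssim\tau+\delta_*^{1-2/q}$. Since
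$W^0=W^1=0$, we also have $\eta_1\lesssim\tau$, so that (b) holds in \eqref{start}
for a suitable $\Lambda$. We fix $\delta_*$ so that $\eta\le\eta_*$ for small $\tau$.
Lemmas~\ref{lem:trunc}, \ref{lem:energy} and~\ref{lem:cont} then give solutions of
the untruncated scheme with
\begin{equation}\label{discM}
\max_k\big(\|w_h^k\|_\infty+\|\dd\ell^k\|+\lambda|\dd\psi^k|_1\big)
+\sum_k\tau|\dd e^k|_1^2\lesssim1,\qquad e^0=0,\quad\|\psi^0\|_\lambda\lesssim h^\gamma.
\end{equation}

Now fix $\lambda$, and let $h$ and $\tau$ tend to zero. By \eqref{A1} and
\eqref{discM}, the piecewise affine interpolants in time of $R_he^k$ and $R_h\psi^k$
are bounded in $H^1(0,T;H^1_D)$. Along a subsequence they converge, weakly in this
space and strongly in $C([0,T];L^2)$, to limits $e$ and $\psi$ that vanish at $t=0$.
Set
\[
a=a^*+z(U-U(0))+e,\qquad V=V^*+U-U(0)+\psi.
\]
By \eqref{A1}, the functions $a_h$, $V_h$ and $u_h$, taken piecewise constant in time,
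converge to $a$, $V$ and $u=e^{a-zV}$ in $L^\infty(0,T;L^2)$. By \eqref{discM},
\eqref{A1} and weak lower semicontinuity, the limit satisfies
Assumption~\ref{ass:M} with $M$ independent of $\lambda$.

It remains to check the equations. By \eqref{A6} and density, if $v_h\to v\in H^1$ in
$L^2$ and $|v_h|_1$ is bounded, then
\begin{equation}\label{weakgrad}
(\Pi_hG,\gh v_h)_\E\to(G,\nabla v)\qquad\text{for all }G\in L^2(\Omega)^d.
\end{equation}
For fixed $\lambda$, the seminorms $|a_h^k|_1$, $|V_h^k|_1$ and $|w_h^k|_1$ are
bounded. Let $v$ be smooth and vanish near $\Gamma_D$. Since the coefficient $m$ in
\eqref{mob} lies between $u_K$ and $u_L$, at each time
\[
\|\gh I_hv-\Pi_h\nabla v\|_\E+\|m_i\gh I_hv-\Pi_h(u_i\nabla v)\|_\E\to0.
\]
We test \eqref{SG1} and \eqref{SG2} with $I_hv$, and we sum \eqref{SG1} in time. By
\eqref{weakgrad} and dominated convergence, the limit equations are
\eqref{mix1}--\eqref{mix3}.
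\end{proof}

We now check the hypothesis on $M_0$ for semiconductors. Let $N=2$, $z=(-1,1)$ and
\[
f_1=f_2=-\mathcal R(u)(u_1u_2-n_*^2),\qquad\mathcal R\ge0,\quad n_*>0.
\]
This covers Shockley--Read--Hall and Auger recombination. For the existence of steady
states we refer to \cite[Chapter 3]{Ma}. In a steady state, the quasi-Fermi potentials
$\phi_1=\log n_*-a_1$ and $\phi_2=a_2-\log n_*$ satisfy
\[
-\nabla\cdot(D_1u_1\nabla\phi_1)+\kappa(\phi_1-\phi_2)=0,\qquad
-\nabla\cdot(D_2u_2\nabla\phi_2)+\kappa(\phi_2-\phi_1)=0,
\]
with $\kappa\ge0$. Let $l$ be the largest of their Dirichlet values. Testing with
$(\phi_i-l)_+$ and adding, we get $\phi_i\le l$. A lower bound follows in the same
way. The maximum principle for \eqref{mix3} then bounds $V$, as in
Lemma~\ref{lem:trunc}. Thus, at any bias, every steady state is admissible in
Theorem~\ref{thm:signal}, with $M_0$ independent of $\lambda$.

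\subsection{Example 2: an abrupt junction}\label{sec:ex2}
Let $\Omega=(-1,1)$, $\Gamma_D=\partial\Omega$, $z=(-1,1)$, $f=0$ and
$Q(x)=\operatorname{sign}x$. With $U=x\operatorname{arsinh}(1/2)$ and $w^D=-zU$, there
is an equilibrium with $a=0$, in which
\[
-\lambda^2V''+2\sinh V=Q,\qquad|V|\le\operatorname{arsinh}(1/2).
\]
Theorem~\ref{thm:main} applies with $\gamma=1/2$, uniformly in $\lambda$.

By \eqref{sp}, $\|V-V^0\|\lesssim\lambda^{1/2}$, where
$V^0=\operatorname{arsinh}(Q/2)$. On a uniform mesh with an odd number of cells, the
step function $e^{V^0}$ jumps at the centre of a cell. Hence every piecewise constant
function $v_h$ satisfies
\[
\|u_1-v_h\|\ge ch^{1/2}-C\lambda^{1/2}.
\]
Letting $\lambda\to0$, we see that \eqref{main1} cannot hold with an exponent larger
than $1/2$.

\section{Conclusions}\label{sec:concl}

We have proved an error bound of order $h^\gamma+\tau$ for the fully implicit SG
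scheme, for densities, potential and fluxes, on meshes that ignore the junction and
boundary layers. The Debye length enters only through the number $M$ in
Assumption~\ref{ass:M}, and we have bounded $M$ independently of $\lambda$ for small or
short signals at an arbitrary operating point. In one dimension, for doping of bounded
variation, the order $1/2$ for the densities is optimal.

Three questions are left open. We have not bounded $M$ uniformly in $\lambda$ for
large signals over long times. For $d\ge2$ the exponent $\gamma$ comes from general
elliptic theory and is not explicit. Finally, the constants depend on the lower bound
for the densities, so the limit of vanishing intrinsic density is not covered.

\appendix
\section{Proofs of the auxiliary bounds}

\begin{proof}[Proof of Lemma~\ref{lem:frac}]
A translation of length $\operatorname{diam}\Omega$ gives $\|g\|\lesssim\|g\|_{(s)}$.
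We cover $\partial\Omega$ by finitely many charts in which $\Omega$ lies above a
Lipschitz graph. For small $\delta$, a vertical translation of length $C\delta$ moves
the part of $\Omega_\delta$ in each chart out of $\Omega$. This proves the first bound
in \eqref{N1}.

Integrating the derivative of $g^2$ along vertical lines gives
$\|g\|_{L^2(\Omega_\delta)}^2\lesssim\delta\|g\|\,\|g\|_{H^1}$. Moreover,
\[
\|\dy g\|_{L^2(\R^d)}\le|y|\,\|\nabla g\|+2\|g\|_{L^2(\Omega_{|y|})}.
\]
With $\varrho=|y|\,\|g\|_{H^1}/\|g\|$, we obtain
$\|\dy g\|_{L^2(\R^d)}\lesssim\|g\|\min(1,\varrho+\varrho^{1/2})\lesssim\|g\|\varrho^s$.
This is the second bound in \eqref{N1}.

Let $S_\delta g$ be the mollification, at the scale $\delta$, of the restriction of $g$
to $\Omega\setminus\Omega_{2\delta}$. For the mollification of $g$ itself, the first
bound in \eqref{N2} holds because the kernel has integral one and its gradient has
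integral zero. The discarded part is controlled by \eqref{N1}. For the second bound in
\eqref{N2}, we use the bound on $\nabla S_\delta g$ if $|y|\le\delta$, and the bound on
$g-S_\delta g$ otherwise.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
We extend $\mu$ by zero, and $v$ by an extension operator that is bounded in $L^2$ and
in $H^1$. Let $v_n$ be the function given by the means of $v$ on the dyadic cubes of
side $r=2^{-n}$. On such a cube $\mathsf C$, Poincar\'e's inequality gives
\[
|v_{n+1}-v_n|\lesssim r^{-d/2}\|v\|_{L^2(\mathsf C)}^{\alpha/2}
\big(r\|\nabla v\|_{L^2(\mathsf C)}\big)^{1-\alpha/2}.
\]
We sum over the cubes, using $p\ge2$ and H\"older's inequality. This yields
\[
\Big(\int|v_{n+1}-v_n|^p\mu\Big)^{1/p}
\lesssim r^{\frac{d-2+2\alpha}p-\frac d2+1-\frac\alpha2}
\|v\|^{\alpha/2}\|v\|_{H^1}^{1-\alpha/2}.
\]
The exponent of $r$ equals $\alpha/2$ for $p=2$, so it is positive for $p$ close to $2$.
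We sum over $n\ge0$, note that $|v_0|\lesssim\|v\|$, and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Each cell has a bounded number of faces, and $|\sigma|d_\sigma\simeq|K|\simeq h^d$. In
particular, $\|\Pi_hG\|_\E\lesssim\|G\|$.

Let $(\theta_K)$ be a Lipschitz partition of unity on $\Omega$, with $\theta_K$
supported within distance $h$ of $K$ and $|\nabla\theta_K|\lesssim1/h$. Set
\[
R^0_h\p=\min\big(1,\operatorname{dist}(\cdot,\Gamma_D)/h\big)\sum_K\p_K\theta_K.
\]
Since $\Omega$ is Lipschitz, two cells at distance $O(h)$ are joined by a chain of
boundedly many cells with common faces. In the same way, a cell at distance $O(h)$ from
$\Gamma_D$ is joined to a Dirichlet face. Hence, on $K$,
\[
|R_h^0\p-\p_K|+h|\nabla R_h^0\p|\lesssim h\sum_\sigma|(\gh\p)_\sigma|,
\]
where the sum runs over the faces at distance $O(h)$ from $K$. We obtain $R_h\p$ by
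adding, in each $B_K$, the multiple of a scaled bump function that restores the mean
$\p_K$. This proves \eqref{A1}.

Let $v_\sigma$ be the mean of $v$ over a face $\sigma$ of $K$. The trace and Poincar\'e
inequalities on the convex set $K$ give
\begin{equation}\label{facemean}
|v_\sigma-(I_hv)_K|^2\lesssim h^{2-d}\int_K|\nabla v|^2.
\end{equation}
On a Dirichlet face, $|v_\sigma-v(x_L)|\lesssim h\|\nabla v^D\|_\infty$. These two
bounds give \eqref{A2}. The bound \eqref{A3} follows from Jensen's inequality and from
\begin{equation}\label{osc}
h^{-d}\iint_{|x-x'|\le Ch}|g(x)-g(x')|^2\,dx\,dx'\lesssim h^{2s}\|g\|_{(s)}^2.
\end{equation}

For \eqref{A4}, consider first a face at distance more than $4h$ from $\partial\Omega$.
The ball $B_L$ is the translate of $B_K$ by $d_\sigma\nu_\sigma$. Hence
$(\gh I_hv)_\sigma$ is an average of $\nabla v\cdot\nu_\sigma$ over $B(x_K,3h)$, with a
weight bounded by $Ch^{-d}$. The same is true of $(\Pi_h\nabla v)_\sigma$, so these
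faces are controlled by \eqref{osc} with $g=\nabla v$. By \eqref{A2}, the other faces
contribute at most
$C\|\nabla v\|_{L^2(\Omega_{6h})}+Ch^{1/2}\|\nabla v^D\|_\infty$, and we use \eqref{N1}.

For $G\in C_c^\infty(\Omega)^d$, the divergence theorem gives
\[
-(\nabla\cdot G,v_h)=\sum_{\sigma\in\E}(v_{h,L}-v_{h,K})\int_\sigma G\cdot\nu_\sigma.
\]
Together with \eqref{facemean}, this proves \eqref{A6}.

Finally, both terms in \eqref{A5} are bounded by $C\|G\|\,|\p|_1$. By \eqref{N2}, we may
therefore replace $G$ with $G'=S_hG$. By \eqref{A6} and \eqref{A1},
\begin{align*}
|(G',\nabla R_h\p)-(\Pi_hG',\gh\p)_\E|
&\le|(\nabla\cdot G',R_h\p-\p)|+Ch\|\nabla G'\|\,|\p|_1\\
&\lesssim h\|\nabla G'\|\,|\p|_1,
\end{align*}
and \eqref{N2} completes the proof.
\end{proof}

\end{document}
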